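\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Sharp determinantal bounds on the failure of extremality of quasiconvex quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harutyunyan and Milton proved that no square can be subtracted from a quasiconvex quadratic form whose acoustic determinant is an irreducible extremal polynomial. We remove both hypotheses, in all dimensions. Let $m$ be the number of independent linear forms whose squares can be subtracted, and let $k$ be the dimension of the smallest face of the cone of nonnegative polynomials containing the determinant. Their theorem says that $k=1$ implies $m=0$. We prove that $m\le k/2$ if the determinant is irreducible over $\C$, and that equality occurs for $d\times d$ forms for every $d\ge4$. We also find the optimal bound for square-free determinants, and a bound valid for every quasiconvex quadratic form. A form with any nonzero extremal determinant splits uniquely into an extremal form and a convex form. Finally, we construct an extremal form and a convex form with the same irreducible determinant, so the determinant alone cannot characterize extremals in general dimension.
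\end{abstract}

\section{Introduction}

A homogeneous elastic body is stable against the formation of microstructure only if its energy is quasiconvex. For a quadratic form $f$ on $\R^{N\times n}$, quasiconvexity is equivalent to the Legendre--Hadamard condition \cite{Dac}
$$
f(x\otimes y)=x^TT(y)x\ge0,\qquad x\in\R^N,\ y\in\R^n.
$$
The symmetric matrix $T(y)$, whose entries are quadratic in $y$, is the \emph{acoustic tensor} of $f$. The form is polyconvex precisely when $f(x\otimes y)$ is a sum of squares of bilinear forms. This need not be the case when $N,n\ge3$ \cite{Ter}. The standard example, due to Choi and Lam \cite{CL}, is
\begin{equation}\label{CL}
\xi_{11}^2+\xi_{22}^2+\xi_{33}^2+\xi_{12}^2+\xi_{23}^2+\xi_{31}^2-2(\xi_{11}\xi_{22}+\xi_{22}\xi_{33}+\xi_{33}\xi_{11}).
\end{equation}

Quasiconvex quadratic forms are the input of the translation method for bounding the effective tensors of composites. A convex summand can only weaken these bounds, which led Milton \cite{Mil90} to the following notion.

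\begin{Definition}
A quasiconvex quadratic form $f$ is \emph{extremal} if there is no nonzero linear form $\ell$ for which $f-\ell^2$ is quasiconvex.
\end{Definition}

Every quasiconvex quadratic form is the sum of an extremal form and a polyconvex form \cite{Mil13}. Harutyunyan and Milton discovered that extremality can be detected by $\det T$. Call a nonnegative homogeneous polynomial \emph{extremal} if it is not a sum of two linearly independent nonnegative polynomials. Their main result \cite[Theorem 2.4]{HM} is the following.
\begin{quote}
\emph{If $f$ is a $d\times d$ quasiconvex quadratic form, $d\ge3$, and $\det T$ is an irreducible extremal polynomial, then $f$ is extremal.}
\end{quote}
For $d=3$ they replaced irreducibility by the condition that $\det T$ is not a perfect square, and they also studied square and vanishing determinants.

Later work has concentrated on $d=3$. There, Harutyunyan and Hovsepyan \cite{HH} showed that an extremal non-square determinant makes $f$ an extreme ray, and that a vanishing determinant makes $f$ polyconvex. Harutyunyan and Amirkhanyan \cite{HA}, using a theorem of Quarez \cite{Qua}, extended the last conclusion to square determinants. Blekherman, Rai\c{t}\u{a}, Shankar and Sinn \cite{BRSS}, building on \cite{BS}, found a $3\times3$ extremal with a non-extremal determinant, which disproved a conjecture of \cite{HM}. For $d\ge4$, examples in \cite{HH} show that an extremal non-square determinant does not suffice for extremality, and that a vanishing one does not imply polyconvexity.

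In this paper we work in arbitrary dimension and address three questions.
\begin{itemize}
\item[(i)] If $\det T$ is not extremal, how far from extremal can $f$ be?
\item[(ii)] What replaces the above theorem if $\det T$ is reducible or identically zero?
\item[(iii)] Is some condition on $\det T$ both necessary and sufficient for extremality?
\end{itemize}
We answer the first two by sharp inequalities, and the third in the negative. Extremality of $f$ is always meant in Milton's sense; we make no claims about extreme rays.

Two ideas come from \cite{HM}: a subtractable square produces a polynomial lying between $0$ and $\det T$, and a square that lowers the rank of $T$ forces $\det T$ to factor. The new step is to treat all subtractable squares at once, through their Gram matrix with respect to $T^{-1}$. We study a generic translate of this matrix by means of Bertini's theorem and of Hopf's dimension count, familiar from the proof of Clifford's theorem \cite[Chapter III]{ACGH}.

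\section{The defect of a form and the face of its determinant: The main results}

We identify a linear form $\ell$ on $\R^{N\times n}$ with the column $s(y)$ of linear forms given by $\ell(x\otimes y)=x\cdot s(y)$. The notation $u\lesssim v$ means that $u\le Cv$ at all real points, for some constant $C>0$. For symmetric matrices it refers to the semidefinite order.

\begin{Definition}
For a quasiconvex quadratic form $f$, let
$$
L(f)=\{s:\ ss^T\lesssim T\},\qquad m(f)=\dim L(f).
$$
We call $m(f)$ the \emph{defect} of $f$. For a nonzero nonnegative homogeneous polynomial $D$, let $V(D)$ be the space of homogeneous polynomials $P$ of the same degree with $|P|\lesssim D$, and let $k(D)=\dim V(D)$.
\end{Definition}

Thus $L(f)$ is the vector space of those $\ell$ for which $f-\varepsilon\ell^2$ is quasiconvex for some $\varepsilon>0$, and $f$ is extremal if and only if $m(f)=0$. The space $V(D)$ is the span of the smallest face of the nonnegative cone containing $D$, and $D$ is extremal if and only if $k(D)=1$.

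\begin{Theorem}\label{A}
Let $f$ be a quasiconvex quadratic form on $\R^{N\times n}$. Assume that $\det T$ is nonzero and square-free, with $c$ irreducible factors over $\C$, and let $k=k(\det T)$. Then
\begin{equation}\label{boundA}
m(f)\le\max\big\{\lfloor k/2\rfloor,\ \min\{k-1,c\}\big\}.
\end{equation}
In particular, if $\det T$ is irreducible over $\C$, then $m(f)\le k/2$.
\end{Theorem}

The case $k=1$ is the theorem of Harutyunyan and Milton, with ``irreducible'' weakened to ``square-free''.

To cover all forms, let $r$ be the \emph{rank} of $T$, by which we mean the maximal rank of $T(y)$. The \emph{reduced determinant} $D$ of $T$ is the greatest common divisor of its $r\times r$ minors. It can be taken nonnegative (Lemma~\ref{gram}). We take $D=\det T$ if $r=N$, and $D=1$ if $r=0$. Write $D=q^2D_0$ with $D_0$ square-free, and put
$$
k=k(D),\qquad e=r-\tfrac12\deg D_0,\qquad c=\text{number of irreducible factors of $D_0$ over $\C$}.
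$$
If $\det T\not\equiv0$, then $e$ is simply $\deg q$.

\begin{Theorem}\label{B}
Every quasiconvex quadratic form $f$ on $\R^{N\times n}$ satisfies
\begin{equation}\label{boundB}
m(f)\le e+\min\Big\{k-1,\ \frac{k+c-1}{2}\Big\}.
\end{equation}
\end{Theorem}

When $k=1$ we obtain the structure of $f$, however $D$ factors.

\begin{Theorem}\label{Cthm}
Let $f$ be a quasiconvex quadratic form on $\R^{N\times n}$ whose reduced determinant is extremal, possibly constant. Then $f$ is the sum of an extremal form $g$ and a convex quadratic form in exactly one way. The convex form has rank $m(f)\le e$, and the acoustic tensor of $g$ has rank $r-m(f)$. If moreover $\det T\not\equiv0$, then $f$ is extremal if and only if no column $s$ of real linear forms satisfies $s^T\adj(T)s=\det T$.
\end{Theorem}

The next theorem shows that the bounds are sharp.

\begin{Theorem}\label{D}
\begin{itemize}
\item[(i)] For every $d\ge4$ there is a $d\times d$ quasiconvex quadratic form with $\det T$ irreducible over $\C$, $m(f)=d-3$ and $k=2(d-3)$.
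\item[(ii)] For all integers $k,c\ge1$, the right side of \eqref{boundA} is the largest defect of a $d\times d$ form, with $d$ arbitrary, whose determinant is square-free, has at most $c$ complex factors and satisfies $k(\det T)\le k$.
\item[(iii)] For all $e\ge0$ and $k\ge1$ there are $d$ and a $d\times d$ form with $\det T\not\equiv0$, with these values of $e$ and $k$, and with $m(f)=e+k-1$.
\end{itemize}
\end{Theorem}

By (i), the hypothesis $k=1$ of Harutyunyan and Milton cannot be relaxed even to $k\le2$, already for $d=4$.

Finally we turn to the converse. Quarez \cite{Qua} gave a non-polyconvex form whose determinant is a sum of squares. A much stronger failure is possible.

\begin{Theorem}\label{E}
There are two $7\times7$ quasiconvex quadratic forms, one extremal and the other convex, whose acoustic tensors have the same determinant, and this determinant is irreducible over $\C$.
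\end{Theorem}

\section{Auxiliary lemmas}

Let $f$ be quasiconvex, with $T$ of rank $r\ge1$. At a point $y$ of the dense open set where $T(y)$ has rank $r$, write $T=\Lambda^T\Lambda$ with $\Lambda$ an $r\times N$ matrix of rank $r$. The inequality $ss^T\le CT$ holds at $y$ if and only if $s=\Lambda^T\sigma$ with $|\sigma|^2\le C$. For $s,s'\in L(f)$ define
$$
\langle s,s'\rangle=\sigma\cdot\sigma'.
$$
This equals $s\cdot u$ for any $u$ with $Tu=s'$. Hence, if $T_{II}$ is an invertible principal $r\times r$ submatrix,
\begin{equation}\label{pair}
\langle s,s'\rangle=s_I^TT_{II}^{-1}s'_I.
\end{equation}
So $\langle s,s'\rangle$ is a bounded rational function of $y$, homogeneous of degree zero.

\begin{Lemma}\label{gram}
The $r\times r$ minors of $T$ have the form $\det T_{IJ}=Dw_Iw_J$, where $D\ge0$ is the reduced determinant and the polynomials $w_I$ have no common factor. If $s_1,\dots,s_p\in L(f)$ and $\Gamma=(\langle s_i,s_j\rangle)$, then
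$$
D\det(\Gamma-C)\in V(D)
$$
for every constant real symmetric matrix $C$.
\end{Lemma}

\begin{proof}
The matrix $(\det T_{IJ})$ is symmetric and has rank one over $\R(y)$. It therefore equals $Dww^T$, with $D$ rational and $w$ a polynomial vector without common factor. The products $w_Iw_J$ have no common factor, so $D$ is a polynomial and is the greatest common divisor of the minors. The principal minors are nonnegative, so $D\ge0$.

Let $Z$ be the matrix with columns $s_i$, and let $Z_I$ consist of its rows in $I$. If $w_I\not\equiv0$, then \eqref{pair} gives
$$
w_I^2\,D\det(C-\Gamma)=\det\begin{bmatrix}T_{II}&Z_I\\ Z_I^T&C\end{bmatrix}.
$$
Thus the denominator of $D\det(\Gamma-C)$ divides every $w_I^2$, and so it is constant. Since $\Gamma$ is bounded and homogeneous of degree zero, this polynomial lies in $V(D)$.
\end{proof}

\begin{Lemma}\label{split}
Let $s_1,\dots,s_j\in L(f)$ satisfy $\langle s_a,s_b\rangle\equiv\delta_{ab}$, and let $\ell_a$ be the corresponding linear forms. Then $g=f-\sum_a\ell_a^2$ is quasiconvex, its acoustic tensor $G$ has rank $r-j$, and
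$$
L(g)=\{s\in L(f):\ \langle s,s_a\rangle\equiv0\text{ for all }a\}.
$$
The pairings defined by $T$ and $G$ agree on $L(g)$. Up to a positive constant, $D=h^2D_G$, where $D_G$ is the reduced determinant of $G$ and $h$ is a real polynomial.
\end{Lemma}

\begin{proof}
Where $T$ has rank $r$ we have $G=\Lambda^T\Pi\Lambda$, with $\Pi$ the orthogonal projection onto the complement of the orthonormal vectors $\sigma_a$. Moreover $\sigma\sigma^T\le C\Pi$ if and only if $\Pi\sigma=\sigma$ and $|\sigma|^2\le C$. Together with continuity, this gives all assertions but the last.

For the last one we may assume $j=1$, by induction. Write $s=s_1$, and let $w'$ be the vector of Lemma~\ref{gram} for $G$, with $w'_\emptyset=1$ if $G=0$. For $|I|=r$ we have $\det G_{II}=0$, so
$$
Dw_I^2=\det(G_{II}+s_Is_I^T)=s_I^T\adj(G_{II})s_I
=D_G\Big(\sum_{i\in I}\pm (s)_i\,w'_{I\setminus\{i\}}\Big)^2.
$$
It remains to take the greatest common divisor over all $I$.
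\end{proof}

We recall Bertini's theorem on reducible pencils; see, e.g., \cite{Bod}. In the statement, $\Phi/\Psi$ is written as a rational function of a non-composite function $A/B$.

\begin{Theorem}[Bertini]\label{bertini}
Let $\Phi,\Psi$ be coprime complex homogeneous polynomials of the same positive degree. Then $\Phi=P_1(A,B)$ and $\Psi=P_2(A,B)$, where $P_1,P_2$ are coprime binary forms of equal degree, $A,B$ are coprime homogeneous polynomials of equal positive degree, and $A-\tau B$ is irreducible for all but finitely many $\tau\in\C$.
\end{Theorem}

The following lemma is the core of the paper.

\begin{Lemma}\label{key}
Let $\Gamma$ be a symmetric $p\times p$ matrix, $p\ge1$, of complex rational functions of $y$ that are homogeneous of degree zero. Assume that $\Gamma b$ is nonconstant for every nonzero $b\in\C^p$. Let $W$ be the complex span of the functions $\det(\Gamma-C)$, where $C$ runs over the constant symmetric matrices. Let $\Delta$ be the least common denominator of $W$, and let $\omega$ be the number of its irreducible factors, counted with multiplicity. Then $\omega\ge1$, and
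$$
\text{either}\quad 2p\le\dim W\quad\text{or}\quad p\le\min\{\dim W-1,\ \omega\}.
$$
\end{Lemma}

\begin{proof}
The space $W$ is spanned by the coefficients of $\det(\Gamma-C)$ as a polynomial in $C$. So it is finite dimensional and contains all derivatives of this polynomial with respect to the entries of $C$. In particular, it contains $1$, the entries of $\Gamma$ and the entries of $\adj(\Gamma-C)$. Hence $\Gamma$ is regular where $\Delta\ne0$, and $\Delta$ is nonconstant. Put
$$
\Phi_C=\Delta\det(\Gamma-C),\qquad M_C=\Delta\adj(\Gamma-C).
$$
The polynomial $\Phi_C$ and the entries of $M_C$ lie in $\Delta W$ and are homogeneous of degree $\deg\Delta$.

\textbf{Step 1: Generic translates.} We claim that for all $C$ in a nonempty Zariski open set $U$:
\begin{itemize}
\item[(a)] $\Phi_C$ is coprime to $\Delta$, and in particular nonzero;
\item[(b)] $M_C$ has rank exactly one modulo each irreducible factor of $\Phi_C$;
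\item[(c)] if $R=M_C/\Phi_C=(\Gamma-C)^{-1}$, then $Rb$ is nonconstant for every $b\ne0$.
\end{itemize}
For an irreducible factor $\pi$ of $\Delta$, the condition $\pi\mid\Phi_C$ is Zariski closed. It fails for some $C$ by the minimality of $\Delta$. This gives (a).

Modulo a factor of $\Phi_C$ the matrix $\Gamma-C$ is then defined and singular, so $M_C$ has rank at most one. If $p=1$, then $M_C=\Delta$ and (b) follows from (a). Let $p\ge2$. The symmetric matrices of corank at least two have codimension three. Hence so does the set of pairs $(y,C)$ with $\Delta(y)\ne0$ and $M_C(y)=0$. For generic $C$ its fibre therefore contains no hypersurface of $\{\Delta\ne0\}$, which gives (b).

Finally, if $Rb=a$ is constant, then so is $\Gamma a=b+Ca$. Thus $a=0$ and $b=0$.

\textbf{Step 2: Choice of $C$.} Choose $C\in U$ for which the number $j\ge1$ of irreducible factors of $\Phi_C$, counted with multiplicity, is least. For $a\in\C^p$ set $\Psi_a=a^TM_Ca$, so that
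$$
\Phi_{C+taa^T}=\Phi_C-t\Psi_a.
$$
By (b), $\Psi_a$ is coprime to $\Phi_C$ for all $a$ in a nonempty Zariski open set. For such an $a$, Theorem~\ref{bertini} gives
\begin{equation}\label{pencil}
\Phi_C=P_1(A,B),\qquad\Psi_a=P_2(A,B),
\end{equation}
with $P_1,P_2$ of some degree $j'$. Factoring $P_1$ shows that $j\ge j'$. For all but finitely many $t$, the matrix $C+taa^T$ lies in $U$, and $P_1-tP_2$ has $j'$ distinct roots, each giving an irreducible member of the pencil spanned by $A,B$. Then $\Phi_{C+taa^T}$ is a product of $j'$ distinct irreducible factors, so $j'=j$ by minimality.

After replacing $C$ once by such a matrix $C+taa^T$, we may assume that $\Phi_C$ is square-free. The argument just given applies to the new $C$, so \eqref{pencil} holds with $j'=j$ for every generic $a$. There are two cases.

\textbf{Case 1: $j=1$.} Let $K$ be the fraction field of $\C[y]/(\Phi_C)$. By (b), $M_C=\gamma vv^T$ over $K$, with $\gamma\ne0$ and $v\in K^p$. If $b\in\C^p$ and $b\cdot v=0$, then $\Phi_C$ divides $M_Cb$. The degrees are equal, so $Rb$ is constant, and $b=0$ by (c). Hence the linear map
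$$
\C^{p\times p}\to K,\qquad X\mapsto\sum_{i,l}X_{il}(M_C)_{il},
$$
sends every rank-one matrix $ab^T$ to $\gamma(a\cdot v)(b\cdot v)\ne0$. The rank-one matrices form a projective variety of dimension $2p-2$, so a linear subspace avoiding them has codimension at least $2p-1$. Thus the entries of $M_C$ span a space of dimension at least $2p-1$ modulo $\Phi_C$. Since $\Phi_C\in\Delta W$ as well, $\dim W\ge2p$.

\textbf{Case 2: $j\ge2$.} Since $j'=j$, the irreducible factors of $\Phi_C$ belong to the pencil in \eqref{pencil}. Any two of them span it, so the pencil does not depend on $a$. Choose its basis so that $\Phi_C$ is a constant multiple of $\prod_{i=1}^j(A-\tau_iB)$, with distinct $\tau_i$. The matrices $aa^T$ with $a$ generic span all symmetric matrices. So every entry of $M_C$ is a binary form of degree $j$ in $A,B$, and partial fractions give
$$
R=R_0+\sum_{i=1}^ju_iR_i,\qquad u_i=\frac{B}{A-\tau_iB},
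$$
with constant symmetric matrices $R_i$. By (b), $R_i=v_iv_i^T$ with $0\ne v_i\in\C^p$ for $i\ge1$. By (c), the $v_i$ span $\C^p$. In particular $p\le j$.

Choose $a$ with $a\cdot v_i\ne0$ for all $i$. The functions $1,u_1,\dots,u_j$ are linearly independent, so $b^TRa$ is constant only for $b=0$. Hence $\Phi_C$ and the $p$ entries of $M_Ca$ are linearly independent, and $\dim W\ge p+1$.

Lastly, $\det R$ has degree at most one in each $u_i$, because $R_i$ has rank one. Therefore $\Delta=\Phi_C\det R$ is a binary form of degree $j$ in $A,B$. It follows that $\omega\ge j\ge p$.
\end{proof}

\section{The bounds for quadratic forms of arbitrary dimension}

\begin{proof}[Proof of Theorems~\ref{A} and \ref{B}]
If $r=0$, then $m(f)=0$ and there is nothing to prove. Otherwise let
$$
L_0=\{s\in L(f):\ \langle s,s'\rangle\text{ is constant for every }s'\in L(f)\},\qquad m_0=\dim L_0.
$$
The pairing is an inner product on $L_0$. Choose an orthonormal basis $s_1,\dots,s_{m_0}$, and let $g=f-\sum_a\ell_a^2$. By Lemma~\ref{split},
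$$
L(f)=L_0\oplus L(g),\qquad m(f)=m_0+p,\quad\text{where }p=m(g).
$$
The same lemma gives $D=h^2D_G$. Multiplication by $h^2$ embeds $V(D_G)$ into $V(D)$, so $k(D_G)\le k$. Also $D_G=q_1^2D_0$ for some polynomial $q_1$. Since $\deg D_G\le2(r-m_0)$, we have $\deg q_1\le e-m_0$. Consequently $m_0\le e$, and $D_G$ has at most
$$
\omega'=c+2(e-m_0)
$$
irreducible factors over $\C$, counted with multiplicity.

Suppose $p\ge1$, and let $\Gamma$ be the Gram matrix of a basis of $L(g)$. If $\Gamma b$ is constant for a real vector $b$, then the corresponding element of $L(g)$ has constant pairing with $L(g)$ and zero pairing with $L_0$. It thus lies in $L_0\cap L(g)=\{0\}$, and $b=0$. Taking real and imaginary parts gives the same for complex $b$. So Lemma~\ref{key} applies to $\Gamma$.

The space $W$ is already spanned by the functions $\det(\Gamma-C)$ with $C$ real. By Lemma~\ref{gram}, applied to $g$, the space $D_GW$ lies in the complexification of $V(D_G)$. Hence $\dim W\le k$ and $\Delta\mid D_G$. We conclude that either $p=0$, or else $\omega'\ge1$ and
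\begin{equation}\label{dich}
2p\le k\qquad\text{or}\qquad p\le\min\{k-1,\omega'\}.
\end{equation}

If $\det T$ is nonzero and square-free, then $e=0$. So $m_0=0$ and $\omega'=c$, and \eqref{boundA} follows.

In general, each of the alternatives implies both $p\le k-1$ and $2p\le k-1+\omega'$. Therefore
$$
m(f)\le e+k-1,\qquad 2m(f)\le2m_0+k-1+\omega'=2e+k+c-1,
$$
which is \eqref{boundB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
The case $r=0$ is trivial, so we keep the above notation. Since $k=1$, we have $p=0$. Thus $g$ is extremal, $m(f)=m_0\le e$, and the decomposition $f=g+\sum_a\ell_a^2$ has the stated ranks.

Let $f=g'+\varphi$ with $g'$ extremal and $\varphi$ convex. Then $\varphi$ is a sum of squares of elements of $L(f)=L_0$, so $\varphi=\sum C_{ab}\ell_a\ell_b$ for a constant symmetric matrix $C$. The acoustic tensor $\Lambda^T(I-\sum C_{ab}\sigma_a\sigma_b^T)\Lambda$ of $g'$ is positive semidefinite, which forces $C\le I$. Now
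$$
g'=g+\sum_{a,b}(I-C)_{ab}\ell_a\ell_b
$$
is extremal only if $C=I$. This proves uniqueness.

If $\det T\not\equiv0$, the equation $s^T\adj(T)s=\det T$ says that $s^TT^{-1}s\equiv1$. Every solution is a nonzero element of $L(f)$. Conversely, if $m(f)\ge1$, then $s_1$ is a solution.
\end{proof}

\section{Quadratic forms with dimension $d\ge4$: Sharpness}

In this section we prove Theorems~\ref{D} and \ref{E}. We specify a quadratic form by its values on the matrices $x\otimes y$. Adding unused $y$-variables changes neither $L(f)$ nor $V(D)$, since a polynomial that is bounded in a variable does not depend on it. So an $N\times n$ example with $n\le N$ is also an $N\times N$ example.

From now on $y=(y_1,y_2,y_3)$. All examples are built from one $4\times3$ form. Put
$$
\alpha=y_2^2+y_3^2,\quad \beta=y_1^2+y_3^2,\quad
H=\begin{bmatrix}y_1y_3&y_3^2\\ y_2y_3&y_1y_2\end{bmatrix},\quad
Q=\det H=y_2y_3(y_1^2-y_3^2),
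$$
and
\begin{equation}\label{g}
g(x,y)=\alpha(x_1^2+x_2^2)+\beta(x_3^2+x_4^2)-2(x_1,x_2)H(x_3,x_4)^T.
\end{equation}
This form is in the spirit of Parimala's positive definite quadratic spaces of rank four over the real plane \cite{Par}. The trace of $HH^T$ is $\alpha\beta$. Hence the Schur complement of the block $\beta I$ in the acoustic tensor is
\begin{equation}\label{schur}
\alpha I-\beta^{-1}HH^T=\beta^{-1}\adj(HH^T)\ge0.
\end{equation}
So $g$ is quasiconvex, and its acoustic determinant is $Q^2$.

Let $\lambda(x)=x_1-x_4$. The restriction of $g$ to $\lambda=0$ is the Choi--Lam form \eqref{CL}, whose acoustic determinant is
$$
S=y_1^2y_2^4+y_2^2y_3^4+y_3^2y_1^4-3y_1^2y_2^2y_3^2.
$$
Using the coordinates $(x_1,x_2,x_3,\lambda)$, we see that for every scalar $\rho$,
\begin{equation}\label{rho}
\text{the matrix of }x\mapsto g(x,y)+\rho\lambda(x)^2\text{ has determinant }Q^2+\rho S.
\end{equation}
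The sextic $S$ is not a sum of squares \cite{CL}, whereas every nonnegative ternary sextic that is reducible over $\R$ is one \cite{CLR}. So $S$ is irreducible over $\R$. In particular, it is square-free and coprime to $Q$.

\begin{Lemma}\label{Slem}
Let $P$ be a real ternary form of degree $3i$ with $P^2\lesssim S^i$. Then $P=0$ if $i$ is odd, and $P$ is a constant multiple of $S^{i/2}$ if $i$ is even.
\end{Lemma}

\begin{proof}
We may assume $i\ge1$ and $P\ne0$. At each of the four points $(1:\pm1:\pm1)$, the form $S$ vanishes to order at least two, and so $P$ vanishes to order at least $i$. The intersection multiplicity of the two curves there is at least $2i$.

Near $(0:0:1)$, give $y_1,y_2$ the weights $1,2$. The part of $S(y_1,y_2,1)$ of lowest weight is $y_2^2+y_1^4$. So $P(tu,t^2v,1)=O(t^{2i})$ for all real $u,v$, and every monomial of $P(y_1,y_2,1)$ has weight at least $2i$. Thus $P$ vanishes to order at least $2i$ along each of the two branches $y_2=\pm\sqrt{-1}\,y_1^2+\cdots$ of $S=0$. The intersection multiplicity is at least $4i$. By cyclic symmetry the same holds at the other two coordinate points.

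The total is at least $20i>18i$. By B\'ezout's theorem $P$ and $S$ have a common factor, and hence $S\mid P$. This is impossible for $i=1$. For $i\ge2$, the form $P/S$ satisfies the hypothesis with $i-2$ in place of $i$, and we finish by induction.
\end{proof}

\begin{Lemma}\label{elem}
\begin{itemize}
\item[(a)] Let $P_0,P_2$ be coprime polynomials, homogeneous of degrees $i$ and $i+2$ in some group of the variables. If $P_0P_2$ is not a square over $\C$, then $P_0+P_2$ is irreducible over $\C$.
\item[(b)] Let $u,v>0$. If a real polynomial satisfies $|\sum_ia_i\tau^i|\le(u^2+\tau^2v^2)^j$ for all $\tau\in\R$, then its degree is at most $2j$ and $|a_i|\le C_ju^{2j-i}v^i$, where $C_j$ depends only on $j$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Call the difference between the highest and the lowest degree in the given variables the width of a polynomial. It is additive under multiplication. A factor of width zero divides both $P_0$ and $P_2$, so it is constant. The remaining possibility is a product $(A_0+A_1)(B_0+B_1)$ of two factors of width one, split into homogeneous parts. Then $A_0B_1+A_1B_0=0$, and $P_0P_2=-(A_0B_1)^2$ is a square.

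(b) The degree bound is clear. Substitute $\tau=ut/v$ and use the equivalence of norms on the polynomials of degree at most $2j$ on $[-1,1]$.
\end{proof}

We shall also use the following fact: if $l$ is a real linear form and $P/l^i$ is locally bounded, then $l^i\mid P$. It applies to $Q$ as well, since $Q$ is a product of four distinct real linear forms.

\begin{proof}[Proof of Theorem~\ref{D}]
\textbf{Part (i).} Let $j=d-3\ge1$. Set $t_0=\lambda(x)$, $t_i=x_{4+i}$ for $1\le i\le j-1$, and $t_j=0$. Define
\begin{equation}\label{fj}
f_j=g(x,y)+\sum_{i=0}^{j-1}(y_4t_i-y_5t_{i+1})^2.
\end{equation}
This is a $d\times d$ form, because $y_5$ does not occur when $j=1$. The $j$ bilinear forms under the squares are independent, so $m(f_j)\ge j$.

Their coefficient matrix with respect to $t_0,\dots,t_{j-1}$ is bidiagonal with determinant $y_4^j$. After deleting its first column, the maximal minors are $\pm y_4^iy_5^{j-1-i}$. By the Cauchy--Binet formula, the block of the acoustic tensor belonging to $t_1,\dots,t_{j-1}$ has determinant
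$$
E=\sum_{i=0}^{j-1}y_4^{2i}y_5^{2(j-1-i)},
$$
and its Schur complement is the matrix of $g+E^{-1}y_4^{2j}\lambda^2$. By \eqref{rho}, the acoustic determinant of $f_j$ is
$$
D=EQ^2+y_4^{2j}S.
$$
It is irreducible over $\C$ by Lemma~\ref{elem}(a), applied to the variables $y_4,y_5$.

Let $P\in V(D)$. Replace $(y_4,y_5)$ by $(\tau y_4,\tau y_5)$, divide by $\tau^{2j-2}$ and apply Lemma~\ref{elem}(b). We get $P=P_0+P_1+P_2$, where $P_i$ has degree $2j-2+i$ in $(y_4,y_5)$ and degree $8-i$ in $y$, and
$$
|P_0|\lesssim EQ^2,\qquad P_1^2\lesssim Ey_4^{2j}Q^2S,\qquad |P_2|\lesssim y_4^{2j}S.
$$
Hence $P_0$ is $Q^2$ times a binary form of degree $2j-2$ in $y_4,y_5$. For fixed $y_4,y_5$, the quotient $P_1/Q$ is a cubic whose square is dominated by $S$, so $P_1=0$ by Lemma~\ref{Slem}. By the same lemma, $P_2$ is a constant multiple of $y_4^{2j}S$. Therefore $k\le2j$, and Theorem~\ref{A} gives
$$
2j\le2m(f_j)\le k\le2j.
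$$

\textbf{Part (ii).} For $j\ge1$, take independent vectors $x^1,\dots,x^j\in\R^4$ and let
$$
F_j=\sum_{i=1}^j\big(g(x^i,y)+i\,y_4^2\lambda(x^i)^2\big).
$$
Then $m(F_j)\ge j$. The acoustic determinant is $D=\prod_{i=1}^j(Q^2+i\,y_4^2S)$, a product of $j$ distinct factors, each irreducible over $\C$.

Let $P=\sum_iP_i(y)y_4^i\in V(D)$. By Lemma~\ref{elem}(b), only $i\le2j$ occur, and $|P_i|\lesssim|Q|^{2j-i}S^{i/2}$. Thus $P_i/Q^{2j-i}$ is a form of degree $3i$ to which Lemma~\ref{Slem} applies. It follows that $k(D)\le j+1$. Theorem~\ref{B} gives $m(F_j)\le k(D)-1$, so $m(F_j)=j$ and $k(D)=j+1$.

For given $k\ge2$ and $c\ge1$, the two terms in \eqref{boundA} are attained by $f_j$ with $j=\lfloor k/2\rfloor$ and by $F_j$ with $j=\min\{k-1,c\}$. For $k=1$ take the form \eqref{CL}, which we denote by $F_0$. Here $k(S)=1$ by Lemma~\ref{Slem}. Also $S$ is irreducible over $\C$, since otherwise it would be a sum of two squares.

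\textbf{Part (iii).} Add to $F_{k-1}$ the sum $y_1^2(u_1^2+\dots+u_e^2)$, where the $u_i$ are new $x$-variables. The determinant is multiplied by $y_1^{2e}$, and $V(y_1^{2e}D)=y_1^{2e}V(D)$. So the new form has the invariants $e$ and $k$. Its defect is at least $e+k-1$, and equality holds by Theorem~\ref{B}.
\end{proof}

\begin{Remark}\label{gext}
The form $g$ in \eqref{g} is extremal. Indeed, $L(g)\subset L(f_1)=\R\,y_4\lambda(x)$, while the elements of $L(g)$ do not involve $y_4$. Thus for $d=4$ a nontrivial extremal can have a nonzero perfect square as its determinant, in contrast with the case $d=3$ \cite{HA}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{E}]
Consider the sum of squares
$$
\tilde g(x,y)=(y_3x_3)^2+(y_1x_2-y_2x_1-y_1x_3)^2+(y_3x_4-y_2x_1)^2+(y_3x_2-y_1x_4)^2.
$$
The block of its acoustic tensor belonging to $x_3,x_4$ is $\beta I$, as for $g$. Its minimum over $x_3,x_4$ is
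$$
\frac{y_3^2(y_1x_2-y_2x_1)^2+(y_3^2x_2-y_1y_2x_1)^2}{\beta}
=\frac{(x_1,x_2)\adj(HH^T)(x_1,x_2)^T}{\beta}.
$$
So $g$ and $\tilde g$ have the same Schur complement \eqref{schur}. Both therefore have determinant $Q^2$, and their restrictions to $x_1=x_2$ both have determinant
$$
Y=\beta\,(\alpha\beta-4y_1y_2y_3^2).
$$
None of the four linear factors of $Q$ divides $Y$. Moreover $Y$ is not a square over $\C$, since $y_1+\sqrt{-1}\,y_3$ divides it exactly once.

Let $X=\{(x,x')\in\R^4\times\R^4:\ x_1-x_2=x_1'-x_2'\}$. We identify $X$ with $\R^7$ through the coordinates $x_1-x_2,\,x_2,x_3,x_4,\,x_2',x_3',x_4'$. For $(y,z)\in\R^3\times\R^3$ define on $X$
$$
f=g(x,y)+g(x',z),\qquad \tilde f=\tilde g(x,y)+\tilde g(x',z).
$$
These are $7\times6$ forms, and hence also $7\times7$ forms. Eliminating the last six coordinates shows that both have acoustic determinant
$$
Y(y)Y(z)\left(\frac{Q(y)^2}{Y(y)}+\frac{Q(z)^2}{Y(z)}\right)=Q(y)^2Y(z)+Y(y)Q(z)^2.
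$$
It is irreducible over $\C$ by Lemma~\ref{elem}(a), applied to the variables $y$.

The form $\tilde f$ is a sum of squares of bilinear forms, so it is given by a convex quadratic form. It remains to show that $f$ is extremal. Write an element of $L(f)$ as $\ell_1+\ell_2$, with $\ell_1$ linear in $y$ and $\ell_2$ linear in $z$. Setting $z=0$ gives $\ell_1^2\lesssim g(x,y)$. So $\ell_1$ vanishes when $x=0$, and thus factors through the surjection $X\to\R^4$, $(x,x')\mapsto x$. Hence $\ell_1\in L(g)$, and $\ell_1=0$ by Remark~\ref{gext}. In the same way $\ell_2=0$.
\end{proof}

\end{document}
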